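\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bpm}{\mathcal B_{\pm}}
\newcommand{\LL}{\mathsf L}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent #1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\begin{document}

\title[Plus-minus weighted zero-sum sequences]{On Monoids of plus-minus weighted Zero-Sum Sequences:\\ An Isomorphism Theorem and a Counterexample to the Characterization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian group $G$, let $\Bpm(G)$ be the monoid of plus-minus weighted zero-sum sequences over $G$. We answer the two problems posed for these monoids by Fabsits, Geroldinger, Reinhart, and Zhong. The Isomorphism Problem has an affirmative answer for all abelian groups, and we determine all isomorphisms. The Characterization Problem has a negative answer: the groups $C_2\oplus C_6$ and $C_2\oplus C_2\oplus C_4$, both of weighted Davenport constant five, give the same system of sets of lengths.
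\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be an additive abelian group. The finite unordered sequences over $G$ whose terms add up to zero after a suitable choice of signs form a monoid under concatenation, the monoid $\Bpm(G)$ of plus-minus weighted zero-sum sequences. The study of its arithmetic began with the work of Boukheche, Merito, Ordaz, and Schmid \cite{BMOS}, and it is motivated by transfer homomorphisms from monoids of norms of algebraic integers (\cite{BMOS,GHKZ}). Fabsits, Geroldinger, Reinhart, and Zhong \cite{FGRZ} asked to what extent $G$ can be recovered from this monoid, and they posed two problems.

\smallskip\noindent
{\bf The Isomorphism Problem.} Does $\Bpm(G_1)\cong\Bpm(G_2)$ imply $G_1\cong G_2$ for all abelian groups $G_1$ and $G_2$?

\smallskip
They proved this when one of the groups is a direct sum of cyclic groups (\cite[Theorem 4.3]{FGRZ}), which leaves out, for instance, $\mathbb Q$ and the Pr\"ufer groups. They also observed that changing the signs of single elements gives monoid isomorphisms which are not induced by group isomorphisms (\cite[Remark 4.2]{FGRZ}). In Section~\ref{3}, we remove the hypothesis on the groups and show that, for groups of order other than two, sign changes are the only source of additional isomorphisms (Theorem~\ref{3.3}).

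\smallskip\noindent
{\bf The Characterization Problem.} Let $G_1$ and $G_2$ be finite abelian groups with $\mathsf D_{\pm}(G_1)\ge4$. Does $\mathcal L\big(\Bpm(G_1)\big)=\mathcal L\big(\Bpm(G_2)\big)$ imply $G_1\cong G_2$?

\smallskip
The answer is affirmative if $G_1$ is cyclic of odd order (\cite[Theorem 4.6]{FGRZ}). Merito, Ordaz, and Schmid \cite{MOS} showed that, apart from very small groups, the system of sets of lengths determines the exponent of a group of odd order, and they characterized elementary $p$-groups for odd $p$. All infinite abelian groups have the same system (\cite{GK}). For the unweighted problem, on which our results have no bearing, see \cite{Zh}.

In Section~\ref{4}, we show that the answer is negative in general. We write down the systems of $C_2^2\oplus C_3$ and of $C_2^2\oplus C_4$, and they turn out to be equal (Theorem~\ref{4.7}). Both groups have $\mathsf D_{\pm}=5$, and no counterexample has a smaller constant (Corollary~\ref{4.8}). We do not decide whether there are counterexamples with $\mathsf D_{\pm}\ge6$.

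\section{Prerequisites}\label{2}

Our notation follows \cite{FGRZ,GHK}. We write $[a,b]=\{x\in\Z\colon a\le x\le b\}$ and $d\cdot L=\{dx\colon x\in L\}$, and $C_n$ is a cyclic group of order $n$. The elements of the free abelian monoid $\mathcal F(P)$ are the {\it sequences} over the set $P$. A sequence $S$ has length $|S|$ and support $\supp(S)$. It is a {\it square} if all multiplicities are even, and {\it squarefree} if all are at most one. For $S=g_1\cdots g_\ell\in\mathcal F(G)$, we set
\[
\sigma(S)=g_1+\ldots+g_\ell\quad\text{and}\quad\sigma_{\pm}(S)=\{\pm g_1\pm\ldots\pm g_\ell\}\,.
\]
The monoids $\mathcal B(G)$ and $\Bpm(G)$ are defined by the conditions $\sigma(S)=0$ and $0\in\sigma_\pm(S)$, and $\mathsf D_\pm(G)$ is the supremum of the lengths of the atoms of $\Bpm(G)$.

For an element $B$ of a monoid $H$, the {\it set of lengths} $\LL(B)$ consists of all $k$ such that $B$ is a product of $k$ atoms, and $\mathcal L(H)=\{\LL(B)\colon B\in H\}$. The number of atoms in a factorization $z$ is denoted by $|z|$. The proofs of our two theorems use the following known facts.

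\begin{lemma}\label{2.1}
Let $G$, $G_1$, and $G_2$ be abelian groups.
\begin{enumerate}
\item $\Bpm(G)$ is factorial if and only if $|G|\le2$, and then it is free abelian of rank $|G|$.
\item If $|G_1|,|G_2|\ne2$, then every isomorphism $\Bpm(G_1)\to\Bpm(G_2)$ extends to an isomorphism $\mathcal F(G_1)\to\mathcal F(G_2)$.
\item Every set in $\mathcal L\big(\mathcal B(C_2^3)\big)$ is an interval or equals $y+2k+2\cdot[0,k]$ with $y,k\in\N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 3.1]{FGRZ} for 1. and \cite[Theorem 7.3.2]{GHK} for 3. For 2., we argue as in \cite[Proposition 4.1.5]{FGRZ}. The isomorphism extends to the root closures. Their inclusions in $\mathcal F(G_1)$ and $\mathcal F(G_2)$ are divisor theories by \cite[Theorem 3.2]{FGRZ}, and divisor theories are unique by \cite[Theorem 2.4.7]{GHK}.
\end{proof}

\section{On the Isomorphism Problem}\label{3}

Let $G_1$ and $G_2$ be abelian groups. We write $x\approx y$ if $x\in\{y,-y\}$. A bijection $f\colon G_1\to G_2$ is called {\it admissible} if, for all $g_1,\ldots,g_\ell\in G_1$,
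\[
g_1\cdots g_\ell\in\Bpm(G_1)\quad\Longleftrightarrow\quad f(g_1)\cdots f(g_\ell)\in\Bpm(G_2)\,.
\]
For such an $f$, we have $f(x)=0$ if and only if $x=0$, and $f(x)\approx f(y)$ if and only if $x\approx y$. Moreover,
\begin{equation}\label{sum}
f(x_1+\ldots+x_s)\in\sigma_\pm\big(f(x_1)\cdots f(x_s)\big)\quad\text{for all } x_1,\ldots,x_s\in G_1\,.
\end{equation}
The next lemma rests on a recursion familiar from two-valued groups (see \cite{BGV}): up to sign, $x+y$ is determined by $x$, $y$, and $x-y$.

\begin{lemma}\label{3.1}
Let $f$ be admissible, and suppose that $f(x)\approx x'$, $f(y)\approx y'$, and $f(x-y)\approx x'-y'$. Then $f(x+ky)\approx x'+ky'$ for all $k\in\Z$. In particular, $f(ky)\approx kf(y)$.
\end{lemma}

\begin{proof}
By induction in both directions, it suffices to treat $k=1$. Choose $w$ with $f(w)=x'+y'$. Then $xyw\in\Bpm(G_1)$, whence $w\approx x+y$ or $w\approx x-y$. In the first case we are done. In the second case $x'+y'\approx x'-y'$, and \eqref{sum} gives the claim. For the last statement take $x=0$.
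\end{proof}

\begin{proposition}\label{3.2}
For every admissible $f$ there is a group isomorphism $\psi\colon G_1\to G_2$ such that $f(g)\approx\psi(g)$ for all $g\in G_1$.
\end{proposition}

\begin{proof}
We first consider a finitely generated subgroup $U=\langle e_1\rangle\oplus\ldots\oplus\langle e_s\rangle$ of $G_1$. By \eqref{sum}, we can choose $e_i'\approx f(e_i)$ such that
\[
f(e_1+\ldots+e_s)=e_1'+\ldots+e_s'\,.
\]
Lemma~\ref{3.1} gives $f(ke_i)\approx ke_i'$, so $\ord(e_i')=\ord(e_i)$. As in \cite[Theorem 4.3]{FGRZ}, the $e_i'$ are independent: if $\sum k_ie_i'=0$, then $\prod(k_ie_i)\in\Bpm(G_1)$, and so all $k_ie_i$ vanish. Thus $e_i\mapsto e_i'$ defines a monomorphism $\psi_U\colon U\to G_2$.

Let $i\ne j$. We claim that $f(e_i+e_j)\approx e_i'+e_j'$. By \eqref{sum}, the only alternative is $f(e_i+e_j)\approx e_i'-e_j'$. In that case, \eqref{sum} applied to $e_i+e_j$ and the remaining $e_\nu$ gives
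\[
e_1'+\ldots+e_s'=\pm(e_i'-e_j')+\sum_{\nu\ne i,j}\pm e_\nu'\,.
\]
Hence $2e_i'=0$ or $2e_j'=0$, so $e_i'-e_j'\approx e_i'+e_j'$, and the claim holds anyway. Now we apply Lemma~\ref{3.1}, first to $(x,y)=(e_i+e_j,e_i)$ and then to $(x,y)=(ke_i+e_j,e_j)$. This yields
\[
f(ke_i+le_j)\approx ke_i'+le_j'\quad\text{for all }k,l\in\Z\,.
\]
Let $g=\sum k_\nu e_\nu\in U$. By \eqref{sum}, $f(g)=\sum\varepsilon_\nu k_\nu e_\nu'$ with signs $\varepsilon_\nu$. Applying \eqref{sum} to $k_ie_i+k_je_j$ and the remaining summands, we see that $\varepsilon_i=\varepsilon_j$ whenever $2k_ie_i'\ne0$ and $2k_je_j'\ne0$. Therefore $f(g)\approx\psi_U(g)$.

If $\psi'\colon U\to G_2$ is another homomorphism with this property, then $U=\ker(\psi'-\psi_U)\cup\ker(\psi'+\psi_U)$. No group is a union of two proper subgroups, so $\psi'=\pm\psi_U$.

Fix $a\in G_1$ with $2a\ne0$ if there is such an element, and put $a=0$ otherwise. For every finitely generated $U$ containing $a$, the condition $\psi_U(a)=f(a)$ singles out one homomorphism $\psi_U$. By uniqueness these maps are compatible, and they define a homomorphism $\psi\colon G_1\to G_2$ with $f(g)\approx\psi(g)$ for all $g$. It is injective, and it is surjective because $f(g)\in\{\psi(g),\psi(-g)\}$.
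\end{proof}

\begin{theorem}\label{3.3}
Let $G_1$ and $G_2$ be arbitrary abelian groups.
\begin{enumerate}
\item $\Bpm(G_1)\cong\Bpm(G_2)$ if and only if $G_1\cong G_2$.
\item If $|G_1|\ne2$, then the isomorphisms $\Bpm(G_1)\to\Bpm(G_2)$ are precisely the maps $g_1\cdots g_\ell\mapsto f(g_1)\cdots f(g_\ell)$, where $f\colon G_1\to G_2$ is a bijection for which there is a group isomorphism $\psi$ with $f(g)\in\{\psi(g),-\psi(g)\}$ for all $g\in G_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every bijection as in 2. is admissible, and so it induces a monoid isomorphism. Conversely, let $\varphi\colon\Bpm(G_1)\to\Bpm(G_2)$ be an isomorphism. If one of the groups has order two, then so has the other by Lemma~\ref{2.1}.1. Otherwise, Lemma~\ref{2.1}.2 shows that $\varphi$ is induced by a bijection $f\colon G_1\to G_2$. This bijection is admissible, and Proposition~\ref{3.2} applies.
\end{proof}

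\section{On the Characterization Problem}\label{4}

Throughout this section, $n\in\{3,4\}$ and
\[
G=\{0,v_1,v_2,v_3\}\oplus\langle e\rangle\cong C_2^2\oplus C_n\,.
\]
We treat both groups at once. We examine factorizations whose length cannot be raised by exactly one, as is done for $C_2\oplus C_4$ in \cite[Theorem 4.5]{FGRZ}. The description we obtain is akin to that of $\mathcal L\big(\mathcal B(C_2^4)\big)$ in \cite{GSZ}, which we do not use.

\step{\bf Letters and weights.}
Signs of terms do not affect sets of lengths, and the sequence $0$ is a prime element. So we identify $g$ with $-g$, call the resulting nonzero classes {\it letters}, and let $X$ be the set of letters. If $H\subset\mathcal F(X)$ is the monoid of plus-minus weighted zero-sum sequences over $X$, then
\[
\mathcal L\big(\Bpm(G)\big)=\{y+\LL(B)\colon y\in\N_0,\ B\in H\}\,.
\]
The letters $u_0=e$ and $u_i=v_i+e$, for $i\in[1,3]$, are called {\it heavy}. The other letters have order two and are called {\it light}. They are $v_1,v_2,v_3$ and, if $n=4$, also $2e$ and $w_i=v_i+2e$. Thus $|X|\le11$. Exactly one letter $t$ lies in $2G$, namely $t=u_0$ if $n=3$ and $t=2e$ if $n=4$.

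The {\it weight} $\kappa(S)$ of a sequence $S$ is its number of heavy terms, and we set $\kappa_0=6-n$. We call $S$ {\it balanced} if $\sigma(S)\in2G$; this does not depend on the signs. All elements of $H$ are balanced, and a balanced sequence outside $H$ is called {\it defective}. Looking at the component in $\langle e\rangle$, we find the following.
\begin{itemize}
\item If $n=3$, a balanced $S$ is defective if and only if $\kappa(S)=1$.
\item If $n=4$, a balanced $S$ has even weight, and it is defective if and only if $\kappa(S)=0$ and $\sigma(S)=t$.
\end{itemize}
In particular, every balanced sequence of weight at least two lies in $H$.

\step{\bf Lifts.}
Let $E=\{0,v_1,v_2,v_3\}\oplus\mathbb F_2^2\cong C_2^4$. We map $E\setminus\{0\}$ onto $X$ by keeping the first component and treating the second one as follows. Zero goes to zero. If $n=3$, all nonzero vectors go to $e$. If $n=4$, then $(1,0)$ and $(0,1)$ go to $e$, and $(1,1)$ goes to $2e$. (For $n=4$, this presentation of $G/\pm$ is known from \cite{BGV}.) The criteria above show that a sequence lies in $H$ if and only if it has a lift to $E$ with sum zero. A zero-sum lift of an atom is a minimal zero-sum sequence over $E$. Hence atoms have length at most five.

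\step{\bf Odd parts.}
An atom of length $k$ is called a {\it $k$-atom}. The $2$-atoms are the sequences $x^2$ with $x\in X$, and we call them {\it trivial}. The {\it odd part} $\ov S$ of a sequence $S$ is the product of the letters of odd multiplicity. We also view it as a vector in $\mathbb F_2^X$, so that $\ov{SS'}=\ov S+\ov{S'}$. Two nontrivial atoms are {\it equivalent}, $W\sim W'$, if $\ov W=\ov{W'}$.

\begin{lemma}\label{4.1}\
\begin{enumerate}
\item If $x\in X$ and $xS,xS'\in H$, then $SS'\in H$. An element of $H$ of length $3$ is an atom, one of length $4$ is an atom or a square, one of length $5$ is a product of at most two atoms, and one of length $6$ is a square or a product of two atoms.
\item The nontrivial atoms which are not squarefree are precisely the sequences $x^2d$, where $x$ is heavy and $d$ is squarefree and defective with $|d|\le3$. In particular, equivalent atoms have the same length and the same weight.
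\item The atoms in 2. have weight $\kappa_0$. The $3$-atoms have weight at most $\kappa_0$, and the $5$-atoms have weight at least $\kappa_0$. The only atoms of weight greater than $\kappa_0$ are $u_0u_1u_2u_3$ and, if $n=4$, $u_0u_1u_2u_3t$. If $n=3$, all $4$-atoms have weight at least two.
\item Let $W_1,\ldots,W_s$ be nontrivial atoms. Then $B\in H$ has a factorization whose nontrivial atoms are, up to equivalence, $W_1,\ldots,W_s$ if and only if
\[
B=\ov{W_1}\cdots\ov{W_s}\,S^2\ \text{ for some $S$}\qquad\text{and}\qquad\kappa(W_1)+\ldots+\kappa(W_s)\le\kappa(B)\,.
\]
If all $W_i$ are squarefree, then the first condition implies the second.
\item If $U,W,W'$ are nontrivial atoms with $\ov U=\ov W+\ov{W'}$, then $WW'$ is the product of a square and an atom equivalent to $U$. In particular, $\kappa(U)\le\kappa(W)+\kappa(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Both $\sigma_\pm(S)$ and $\sigma_\pm(S')$ contain $x$ and $-x$. The rest holds because atoms have lengths in $[2,5]$.

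2. If $x^2d$ is a nontrivial atom, then $d$ is balanced and not in $H$, and so $x$ is heavy. This applies to every repeated letter. Since $\kappa(d)\le1$, it follows that $d$ is squarefree. Conversely, a sequence $x^2d$ of the given form lies in $H$ and is not a square. If it were not an atom, then $|d|=3$ and $d$ would be the odd part of a $3$-atom, whence $d\in H$.

3. Atoms of weight zero have length at most $3$ if $n=3$, and at most $4$ if $n=4$. For $n=3$, a $5$-atom of weight two would be squarefree of the form $u_iu_jv_1v_2v_3$, which is not balanced. The remaining claims follow from 2. and the description of balanced sequences.

4. Given the first condition, the second says that $\kappa(S)$ is at least the number of those $W_i$ which are not squarefree. Now use 2.

5. We have $WW'=\ov US^2\in H$. If $\ov U$ is defective, then $S$ must have a heavy term, and 2. applies.
\end{proof}

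We say that a letter $g$ {\it splits} an atom $W$ with $|W|\ge4$ if $W=PQ$ with $|P|=2$ and $gP,gQ\in H$.

\begin{lemma}\label{4.2}
Let $A$ be a $5$-atom and let $F$ be a $4$-atom.
\begin{enumerate}
\item Every letter outside $\supp(A)$ splits $A$, and every $3$-atom contains a letter which splits $A$. If $g$ splits $A=PQ$, then $gP$ and $gQ$ are atoms.
\item If $\supp(A)\subset Y\subset X$, then the odd part of every atom over $Y$ lies in the span of $\ov A$ and the odd parts of the $3$-atoms over $Y$.
\item Let $W$ be a $3$-atom or a $4$-atom having no letter in common with $F$. Then some letter of $W$ splits $F$, or else $F=PQ$ and $W=P'Q'$, where all four factors have length two and $PP',PQ',QP',QQ'\in H$.
\item If $\kappa(F)=0$, then every light letter outside $\supp(F)$ splits $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We denote zero-sum lifts by a tilde.

1. Each nonzero element of $E$ is either a term of $\widetilde A$, or the sum of two terms and also of the other three. A zero-sum triple is not contained in $\widetilde A$. Finally, $gQ$ is not a square, since $\ov A\ne\ov{gP}$ by Lemma~\ref{4.1}.2.

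2. Let $W$ be an atom over $Y$. Each term of $\widetilde W$ outside $\widetilde A$ forms a zero-sum triple with two terms of $\widetilde A$. Adding these triples to $\widetilde W$ modulo squares leaves a zero-sum subsequence of $\widetilde A$, which is empty or equal to $\widetilde A$. Now project to $X$.

3. The lift $\widetilde F$ spans a hyperplane $N$ of $E$, whose nonzero elements are the four terms and the three sums of two terms. If a term of $\widetilde W$ lies in $N$, then its letter splits $F$. Otherwise $|W|=4$. Then the sums of two terms of $\widetilde F$ and those of $\widetilde W$ span two planes in $N$, and these planes have a common nonzero element.

4. Here $n=4$, and $F$ spans the group $\{g\in G\colon 2g=0\}\cong C_2^3$. Argue as in 3.
\end{proof}

\begin{lemma}\label{4.3}
Let $A$ be a $5$-atom and let $W$ be an atom with $|W|\ge4$ and $3\notin\LL(AW)$. Then $A$ and $W$ have a common letter.
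\begin{enumerate}
\item If $|W|=5$, then $W=A$.
\item If $|W|=4$, then $\ov A+\ov W$ is the odd part of a $3$-atom over $\supp(AW)$. Moreover, at most one letter of $W$ lies outside $\supp(A)$, and such a letter occurs in $\ov W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $W=gW_0$ with $g\notin\supp(A)$, and let $g$ split $A=PQ$. Then $AW=gP\cdot QW_0=gQ\cdot PW_0$, where all factors lie in $H$. If $|W|=5$, then $PW_0$ has length six and must be a square. So $W\sim gP$, which is impossible. If $|W|=4$, then $QW_0$ has length six and must be a square. So $\ov W=\ov{gQ}$ and $\ov A+\ov W=\ov{gP}$. Since $g$ was an arbitrary letter of $W$ outside $\supp(A)$, and since $|\ov W|\ge2$, all claims follow in this case.

Now suppose that $\supp(W)\subset\supp(A)$. If $|W|=4$, then $AW=x^2R$ with $R\in H$, $|R|=7$, and $2\notin\LL(R)$. Hence $R$ is a product of a $3$-atom and two trivial atoms.

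If $|W|=5$, then the supports are equal by symmetry, and it remains to note that a $5$-atom is determined by its support. This is clear if the support has five letters. Otherwise the atom is $x^2d$ as in Lemma~\ref{4.1}.2. The light letters of $d$ are those of the support, and for $n=3$ they determine the heavy letter of the balanced sequence $d$. Then $x$ is the remaining letter of the support if there is one, and the heavy letter of $d$ otherwise.
\end{proof}

The {\it excess} of a factorization $z$ of $B\in H$ is $\ex(z)=|B|-2|z|$. It is the sum of the numbers $|W|-2$ over the atoms $W$ of $z$. We call $z$ {\it critical} if $|z|<\max\LL(B)$ and $|z|+1\notin\LL(B)$. Thus $\LL(B)$ is an interval if and only if $B$ has no critical factorization. If $z$ is critical, then no factorization of $B$ has excess $\ex(z)-2$, and no product of $k$ atoms of $z$ has a factorization of length $k+1$.

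\begin{lemma}\label{4.4}
If $B\in H$ has a critical factorization, then it has one of the same length and of the form
\begin{equation}\label{nf}
F_1\cdots F_a\cdot A^m\cdot S^2\quad\text{with}\quad a+m\ge2\,,
\end{equation}
where $F_1,\ldots,F_a$ are equivalent $4$-atoms, $A$ is a $5$-atom, and $S^2$ stands for a product of trivial atoms.
\end{lemma}

\begin{proof}
Among the factorizations of the given length, call those with the largest number of trivial atoms {\it optimal}. Call an atom {\it long} if its length is at least four. We first prove three assertions on optimal factorizations.

\step{\bf A1.} {\it A $3$-atom shares no letter with another nontrivial atom, and two $4$-atoms which share a letter are equivalent.}

Let $W$ and $W'$ be nontrivial atoms of the factorization with a common letter $x$ and with $|WW'|\le8$. Then $WW'=x^2R$ with $R\in H$. By optimality $R$ is not an atom, and $2\notin\LL(R)$. So $R$ is a square of length six. Hence $W\sim W'$, and both have length four.

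\step{\bf A2.} {\it If two long atoms $W$ and $W'$ share a letter, then there is no $3$-atom.}

Assume that there is a $3$-atom $T$. We may suppose that $|W|=4$ or, by Lemma~\ref{4.3}, that $W=W'$. By {\bf A1} and Lemma~\ref{4.2}, we have $T=gT_0$, where $g$ splits $W=PQ$. Exchanging $P$ and $Q$ if $|W|=4$, we may suppose that $P$ shares a letter with $W'$. Now $WT=gP\cdot QT_0$, and $QT_0$ is an atom because $3\notin\LL(WT)$. This gives an optimal factorization which violates {\bf A1}.

\step{\bf A3.} {\it If there are at least three long atoms, then all $4$-atoms are equivalent.}

Assume that $F$ and $F'$ are inequivalent $4$-atoms, and let $W$ be a third long atom. By {\bf A1}, $F$ and $F'$ have no common letter. If a letter of one of them splits the other, then, as in {\bf A2}, we can replace $FF'$ by a $3$-atom and a $5$-atom. The latter shares a letter with $W$ by Lemma~\ref{4.3}, contradicting {\bf A2}. So no such letter exists.

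Suppose that $F=x^2d$ is not squarefree. If $\kappa(F')>0$, then $dF'\in H$ has length six and is not a square, whence $3\in\LL(FF')$. If $\kappa(F')=0$, then $n=4$ and the letters of $d$ split $F'$. Both are impossible. So $F$ is squarefree, and so is $F'$.

Thus $\ov F+\ov{F'}$ has eight letters and is not a sum of two odd parts of $3$-atoms. By Lemma~\ref{4.3}.2, $W$ is a $4$-atom. If $W$ were equivalent to neither $F$ nor $F'$, the above would give twelve distinct letters. So we may suppose that $W=F$. With the notation of Lemma~\ref{4.2}.3, $WFF'=P^2\cdot QP'\cdot QQ'$ is a product of four atoms, a contradiction.

\smallskip
Now let $z$ be optimal. If two of its long atoms share a letter, then $z$ has the form \eqref{nf} by {\bf A1}--{\bf A3} and Lemma~\ref{4.3}.1.

Assume that this is not so. Then no two nontrivial atoms of $z$ share a letter. By Lemma~\ref{4.3} and {\bf A3}, either $z$ has at most one long atom, or its long atoms are two $4$-atoms. Let $s$ be the number of its $3$-atoms. At most one of them is not squarefree, because such an atom contains $t$. Hence
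\[
|\ov B|\ge3s-2\ \text{ and }\ \ex(z)\le s+3\,,\qquad\text{or}\qquad|\ov B|\ge3s+2\ \text{ and }\ \ex(z)=s+4\,.
\]
Every nontrivial atom satisfies $|W|\le3(|W|-2)$, so every factorization $z'$ of $B$ satisfies $3\ex(z')\ge|\ov B|$. In both cases $\ex(z)-\ex(z')\le3$, that is, $|z'|\le|z|+1$. This is impossible for a critical $z$.
\end{proof}

\begin{proposition}\label{4.5}
Let $B\in H$ be such that $\LL(B)$ is not an interval, and suppose that $\kappa(B)\ne2$ if $n=4$. Then $Y=\supp(B)$ has one of the following properties.
\begin{enumerate}
\item[(a)] All atoms over $Y$ have even length.
\item[(b)] All nontrivial atoms over $Y$ are equivalent $5$-atoms.
\item[(c)] There are atoms $T,F,A$ over $Y$, of lengths $3,4,5$, such that $\ov T+\ov F=\ov A$ and every nontrivial atom over $Y$ is equivalent to one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a critical factorization \eqref{nf}, and put $F=F_1$ if $a\ge1$. We distinguish three cases.

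\step{CASE 1:} $m\ge2$.

Let $Y_0=\supp(A)$. If $g\in\supp(S)\setminus Y_0$, then $g$ splits $A=PQ$, and $A^2g^2=(gQ)^2P^2$ is a product of four atoms. Thus $\supp(S)\subset Y_0$.

Assume that there is a $3$-atom over $Y_0$. Then some $g\in Y_0$ splits $A=PQ$. If $P=gx$, then $A^2=(gQ)^2x^2$. Otherwise $Q=gd$, and Lemma~\ref{4.1}.2, applied to the atom $g^2d$, shows that $g$ is heavy and $d$ is defective. Then $gP=xx'y$ with heavy letters $x$ and $x'$, and $A^2=x^2d\cdot x'^2d\cdot y^2$. In both cases $3\in\LL(A^2)$, a contradiction.

By Lemma~\ref{4.2}.2, every nontrivial atom over $Y_0$ is therefore equivalent to $A$. If $a=0$, this is (b). If $a\ge1$, then Lemma~\ref{4.3}.2 gives $Y=Y_0\cup\{g\}$ for a letter $g\notin Y_0$ of $\ov F$, as well as a $3$-atom $T$ over $Y$ with $\ov T=\ov A+\ov F$. For any atom $W$ over $Y$, one of $\ov W$ and $\ov W+\ov F$ is a balanced sequence over $Y_0$. Its product with the square of a heavy letter of $A$ lies in $H$, so as a vector it equals $0$ or $\ov A$. This proves (c).

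\step{CASE 2:} $m=1$.

Let $B_1=AFS^2$. It has no factorization of excess three. By Lemma~\ref{4.3}.2, we have $\supp(B_1)=Y$ and $\ov{B_1}=\ov T$ for a $3$-atom $T$ over $Y$. If $n=3$, then $\kappa(B_1)\ge\kappa(A)+\kappa(F)\ge5$. If $n=4$, then $\kappa(B_1)\ge4$; for $\kappa(F)=0$ this follows from $\kappa(B_1)=\kappa(B)\ne2$. In both cases
\begin{equation}\label{wt}
\kappa(B_1)\ge2\kappa_0-1\quad\text{and}\quad\kappa(B_1)\equiv\kappa(T)\pmod2\,.
\end{equation}
By Lemma~\ref{4.2}.2, property (c) follows once we show that all $3$-atoms over $Y$ are equivalent to $T$. Assume that $T'$ is one which is not. If $n=3$ and $T=u_1u_2u_3$, we choose $T'=u_iu_jv_k$, where $v_k$ is a light letter of $A$ and $\{i,j,k\}=\{1,2,3\}$. Every letter of $Y$ outside $\ov T$ occurs at least twice in $B_1$.

Suppose first that $\ov T+\ov{T'}=\ov{F'}$ for some $4$-atom $F'$. Then $B_1$ is the product of $\ov{T'}\,\ov{F'}$ and a square. By Lemma~\ref{4.1}.4, one of $T'$ and $F'$ is not squarefree, and $\kappa(T')+\kappa(F')>\kappa(B_1)$. Both sides have the same parity, so \eqref{wt} gives $\kappa(T')+\kappa(F')>2\kappa_0$. Hence $F'=u_0u_1u_2u_3$, and therefore $\ov{T'}=t$. This forces $n=3$ and $T=u_1u_2u_3$, contrary to the choice of $T'$.

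Such an $F'$ exists if $\ov T$ and $\ov{T'}$ share a letter, by Lemma~\ref{4.1}.1. It also exists if they share no letter, one of them is $t$, and the other has positive weight, because then their product is a $4$-atom. So we are left with the case that $\ov T$ and $\ov{T'}$ share no letter, and either both atoms are squarefree or one of them has weight zero. Then $B_1$ is the product of $\ov T\,\ov{T'}^2$ and a square. If one of the weights is zero, then $\kappa(T)+2\kappa(T')\le\kappa(B_1)$ by \eqref{wt}. Thus Lemma~\ref{4.1}.4 yields a factorization of excess three, a contradiction.

\step{CASE 3:} $m=0$.

If there is no $3$-atom over $Y$, then Lemma~\ref{4.2}.2 and the existence of $F$ show that there is no $5$-atom either, and (a) holds. Let $T$ be any $3$-atom over $Y$. Then $B$ is the product of $\ov T^2\ov F^{a-2}$ and a square, but it has no factorization of excess $2a-2$. By Lemma~\ref{4.1}.4, one of $T$ and $F$ is not squarefree, and
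\[
2\kappa(T)+(a-2)\kappa(F)>\kappa(B)\ge a\kappa(F)\,.
\]
So $\kappa(F)<\kappa(T)\le\kappa_0$. It follows that $F$ is squarefree and $\ov T=t$.

If $n=4$, we get $\kappa(F)=0$ and $0<\kappa(B)<4$, which is excluded. If $n=3$, we get $\kappa(F)=2$ and, by parity, $\kappa(B)=2a$. Then all heavy letters of $Y$, among them $t=u_0$, occur in $F$, say $F=u_0u_1v_2v_3$. Since $T$ was arbitrary, $v_1v_2v_3$ is not an atom over $Y$, whence $Y=\supp(F)$. Now (c) holds with $A=u_0F$ by Lemma~\ref{4.2}.2.
\end{proof}

For $\lambda=(i,j,l)\in\N_0^3$, we set
\[
p(\lambda)=i+l\,,\quad q(\lambda)=j+l\,,\quad r(\lambda)=i+j\,,\quad\ex(\lambda)=i+2j+3l\,.
\]
We write $\mu\preceq\lambda$ if $p(\lambda)-p(\mu)$, $q(\lambda)-q(\mu)$, and $r(\lambda)-r(\mu)$ all lie in $2\N_0$, and we define
\[
L_\lambda=\Big\{i+j+l+\tfrac12\big(\ex(\lambda)-\ex(\mu)\big)\colon\mu\in\N_0^3,\ \mu\preceq\lambda\Big\}\,.
\]
For example, $L_{(0,2k,0)}=2k+2\cdot[0,k]$, $L_{(0,0,2k)}=2k+3\cdot[0,k]$, and $L_{(0,2,2)}=\{4,6,7,8,9\}$.

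\begin{lemma}\label{4.6}
Let $Y\subset X$ have property {\rm(c)}, and let $B\in H$ be a sequence over $Y$. Let $\Omega$ be the set of all $(i,j,l)$ such that some factorization of $B$ has exactly $i$, $j$, and $l$ atoms of lengths $3$, $4$, and $5$, respectively.
\begin{enumerate}
\item The parities of $p,q,r$ are constant on $\Omega$, and $\mu\preceq\lambda\in\Omega$ implies $\mu\in\Omega$. In particular, if $\Omega$ has a greatest element $\lambda$, then $\LL(B)=y+L_\lambda$ for some $y\in\N_0$.
\item If $\LL(B)$ is not an interval, then $\Omega$ has a greatest element.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $\ov T=I_pI_r$, $\ov F=I_qI_r$, and $\ov A=I_pI_q$, where no two of $I_p,I_q,I_r$ share a letter. Then $\ov T^i\ov F^j\ov A^l=I_p^pI_q^qI_r^r$. At most one of the three sequences is empty and $p+q+r$ is even, so $\ov B$ determines the parities of $p,q,r$. By Lemma~\ref{4.1}.4, a triple with these parities lies in $\Omega$ if and only if $I_p^p$, $I_q^q$, and $I_r^r$ are subsequences of $B$ and
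\begin{equation}\label{budget}
i\kappa(T)+j\kappa(F)+l\kappa(A)\le\kappa(B)\,.
\end{equation}
By Lemma~\ref{4.1}.5, the three weights satisfy the triangle inequalities. So the left side of \eqref{budget} is a linear form in $p,q,r$ with non-negative coefficients, and the claims follow.

2. We have $\kappa(T)\le\kappa(A)$. We also have $\kappa(F)\le\kappa(A)$, since otherwise $F=u_0u_1u_2u_3$ and there would be two inequivalent $3$-atoms over $Y$. For $n=3$, these are $u_0^3$ and $u_1u_2u_3$. For $n=4$, the atom $A$ would contain a light letter $y\ne t$, say $y\in\{v_1,w_1\}$, and we take $u_0u_1y$ and $u_2u_3y$. Note that \eqref{budget} implies $\kappa(B)\ge p\,\kappa(T)$ on $\Omega$.

By Lemma~\ref{4.4}, there is $(0,a,m)\in\Omega$ with $a+m\ge2$ such that no element of $\Omega$ has excess $2a+3m-2$. We derive three bounds.

\step{\bf A1.} {\it If $a\ge2$, then $p\le m$ on $\Omega$.}

Otherwise $I_p^{m+2}$ is a subsequence of $B$, and $\kappa(B)\ge(m+2)\kappa(T)$. The triple $(2,a-2,m)$ and, if $a\ge3$, the triple $(1,a-3,m+1)$ have $p=m+2$, $q=a+m-2$, $r\le a$, and excess $2a+3m-2$. So they must violate \eqref{budget}.

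For the first triple, this gives $\kappa(T)>\kappa(F)$. By Lemma~\ref{4.1}, parts 3 and 5, it follows that $\kappa(T)=\kappa(A)=\kappa_0$. Thus
\[
(m+2)\kappa_0+(a-2)\kappa(F)>\kappa(B)\ge(m+2)\kappa_0\,,
\]
whence $a\ge3$, $\kappa(F)=2$, and $\kappa_0=3$. But then the left side of \eqref{budget} equals $2a+3m$ both for the second triple and for $(0,a,m)$, a contradiction.

\step{\bf A2.} {\it If $m\ge2$, then $r\le a$ on $\Omega$.}

Otherwise $(0,a+2,m-2)\in\Omega$, because $\kappa(F)\le\kappa(A)$. This triple has excess $2a+3m-2$.

\step{\bf A3.} {\it If $a=m=1$, then $p\le1$ on $\Omega$ or $r\le1$ on $\Omega$.}

Otherwise $I_p^3$ and $I_r^3$ are subsequences of $B$, and $\kappa(B)\ge3\kappa(T)$. So $\Omega$ contains $(3,0,0)$, which has excess three.

\smallskip
If $a,m\ge2$, then $p\le m$, $r\le a$, and $q\le p+r\le a+m$ on $\Omega$, so $(0,a,m)$ is the greatest element. In all other cases, one of $p$ and $r$ is constant on $\Omega$ with value $0$ or $1$. The other two of $p,q,r$ then differ by at most one and have fixed parities. Hence $\Omega$ is a finite chain.
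\end{proof}

\begin{theorem}\label{4.7}
The groups $C_2^2\oplus C_3$ and $C_2^2\oplus C_4$ both have $\mathsf D_\pm=5$, and
\[
\mathcal L\big(\Bpm(C_2^2\oplus C_3)\big)=\mathcal L\big(\Bpm(C_2^2\oplus C_4)\big)\,.
\]
This system consists of the sets $y+L$, where $y\in\N_0$ and $L$ is one of the following:
\begin{enumerate}
\item[(i)] $[m,M]$ with $2\le m<M\le5m/2$,
\item[(ii)] $[m,2m-2]\cup\{2m\}$ with $m\ge2$,
\item[(iii)] $L_\lambda$ with $\lambda\in\N_0^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Atoms have length at most five, and $5$-atoms are exhibited below. We prove the two inclusions for $n\in\{3,4\}$.

\step{\bf A1.} {\it For every $B\in H$, the set $\LL(B)$ is in the list.}

We have $|B|/5\le\min\LL(B)\le\max\LL(B)\le|B|/2$. Since $L_{(0,0,0)}=\{0\}$, this settles the case where $\LL(B)$ is an interval. Suppose that it is not.

Let $n=4$ and $\kappa(B)=2$, say $B=xx'B_0$ with heavy letters $x$ and $x'$, and put $w=\sigma(B_0)$. In every factorization, $x$ and $x'$ lie in the same atom $xx'W_0$, and $\sigma(W_0)=w$. For a subsequence $W_0$ of $B_0$ with sum $w$, the sequence $xx'W_0$ is an atom if and only if $W_0$ has no non-empty zero-sum subsequence, that is, if and only if $wW_0$ is a minimal zero-sum sequence. So $\LL(B)$ is the set of lengths of $wB_0$ in $\mathcal B(C_2^3)$, and Lemma~\ref{2.1}.3 applies.

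In all other cases, Proposition~\ref{4.5} applies to $Y=\supp(B)$. Property (c) is dealt with by Lemma~\ref{4.6}. Suppose next that all nontrivial atoms over $Y$ are equivalent. Their number in a factorization of $B$ has fixed parity, and any two of them multiply to a square. So $\LL(B)$ is a shift of $L_{(0,s,0)}$ or of $L_{(0,0,s)}$, where $s$ is the largest such number.

It remains to treat property (a) when there are inequivalent $4$-atoms over $Y$. Let $J$ be the set of the numbers of $4$-atoms in the factorizations of $B$, so that $\LL(B)=|B|/2-J$. We show that $a=2$ in every critical factorization \eqref{nf}. By Lemma~\ref{4.4}, this implies $J=\{0\}\cup[2,m]$ for some $m\ge2$. Since $|B|\ge4m$, the set $\LL(B)$ is then a shift of a set in (ii).

Assume that $a\ge3$, put $F=F_1$, and let $W\not\sim F$ be a $4$-atom over $Y$. We claim that there are $4$-atoms $F'$ and $F''$ over $Y$ with $\ov{F'}+\ov{F''}=\ov F$. If $W$ shares a letter with $F$, then, by Lemma~\ref{4.1}.1 and (a), $FW$ is the product of a square and a $4$-atom $F''$, and we take $F'=W$. Otherwise the second alternative of Lemma~\ref{4.2}.3 holds, as there are no $3$-atoms over $Y$. We may suppose that $P'$ is not a square, and we take $F'=PP'$ and $F''=QP'$.

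Now $B$ is the product of $\ov{F'}\,\ov{F''}\,\ov F^{a-3}$ and a square. The set $Y$ does not contain all heavy letters. Indeed, for $n=3$ this would give the $3$-atom $u_0^3$. For $n=4$ any further letter would give a $3$-atom, while there is only one $4$-atom over the heavy letters. Hence $\kappa(F')+\kappa(F'')\le2\kappa_0\le6$, and therefore
\[
\kappa(F')+\kappa(F'')+(a-3)\kappa(F)\le\kappa(B)\,.
\]
This is clear if $\kappa(F)\ge2$. If $\kappa(F)=0$, it holds because $n=4$ and either $\kappa(B)=0$ or $\kappa(B)\ge4$. By Lemma~\ref{4.1}.4 we get $a-1\in J$, a contradiction.

\step{\bf A2.} {\it Every set in the list belongs to $\mathcal L\big(\Bpm(G)\big)$.}

We use the following atoms.
\[
\begin{array}{c|c|c}
&n=3&n=4\\ \hline
K&u_1v_1u_2v_2&u_0u_1u_2u_3\\
A',\ F'&u_0u_1v_1u_3v_3,\ \ u_2v_2u_3v_3&u_0u_1v_2v_3t,\ \ u_2u_3v_2v_3\\
F_1,\ F_2,\ F_3&u_1^3v_1,\ \ u_2^3v_2,\ \ u_1v_1u_2v_2&u_0^2v_1w_1,\ \ u_0^2v_2w_2,\ \ v_1w_1v_2w_2\\
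T,\ A&v_1v_2v_3,\ \ u_1^3v_2v_3&v_1w_2w_3,\ \ u_0^2w_1w_2w_3
\end{array}
\]

(i) The sequences $T_0=u_1u_2v_3$, $T_0t$, and $Kt$ are squarefree atoms. Put
\[
B_1=T_0^2\,,\quad B_2=(T_0t)^2\,,\quad B_3=(Kt)^2\,,\quad B_4=Kt\cdot A'\cdot F'\,.
\]
Then $\LL(B_1)=[2,3]$ and $\LL(B_2)=[2,4]$. We have $\LL(B_3)=[2,5]$, where the length three comes from $K^2t^2$, and the length four from $u_1^2t\cdot u_2^2t$ and two trivial atoms. The sequence $B_4$ is the product of $B_3$ and two trivial atoms, whence $\LL(B_4)=[3,7]$.

Let $k=3s+c$ with $s\in\N_0$ and $c\in[2,4]$. Then $\LL(B_cB_3^s)$ contains $\lceil2k/3\rceil+[0,k]$, and equality holds by the bounds at the beginning of {\bf A1}. Every set in (i) is a shift, by an element of $\N_0$, of one of these sets or of $[2,3]$.

(ii) Some homomorphism $G\to C_2$ is nonzero on all letters of $F_1F_2F_3$, so all atoms over these letters have even length. Moreover, $\ov{F_1}+\ov{F_2}=\ov{F_3}$. Let $B=F_1^{m-2}F_2^2$ for even $m$, and $B=F_1^{m-2}F_2F_3$ for odd $m$. Then $B$ is a square of length $4m$, so $J\subset[0,m]\setminus\{1\}$, with $J$ as above.

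Two equivalent atoms can be replaced by trivial atoms. By Lemma~\ref{4.1}.5, two atoms from different classes can be replaced by trivial atoms and one atom from the third class. These steps give $J=\{0\}\cup[2,m]$, whence $\LL(B)=[m,2m-2]\cup\{2m\}$.

(iii) Put $F=F_1$ and $Y=\supp(TFA)$. We have $\ov T+\ov F=\ov A$, and $T$ is the only $3$-atom over $Y$. So $Y$ has property (c) by Lemma~\ref{4.2}.2. Let $\lambda=(i,j,l)$ and $B=T^iF^jA^l$.

If $n=4$, the multiplicities of $w_2$, $w_1$, and $v_1$ in $B$ are $p(\lambda)$, $q(\lambda)$, and $r(\lambda)$. If $n=3$, those of $v_2$ and $v_1$ are $p(\lambda)$ and $r(\lambda)$, and \eqref{budget} reads $3q\le3q(\lambda)$. In both cases $\lambda$ is the greatest element of $\Omega$, and Lemma~\ref{4.6}.1 gives $\LL(B)=L_\lambda$.
\end{proof}

Finally, we show that the counterexample is as small as possible. Besides the two groups with $\mathsf D_\pm=4$ listed in \cite[Section 4]{FGRZ}, the group $C_6$ has to be considered.

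\begin{corollary}\label{4.8}
The least value of $\mathsf D_\pm(G_1)\ge4$ for which the Characterization Problem has a negative answer is five.
\end{corollary}

\begin{proof}
By Theorem~\ref{4.7}, it suffices to exclude the value four. The system of sets of lengths determines $\mathsf D_\pm$ (\cite[Lemma 4.4]{FGRZ}). For a group with invariant factors $n_i$, we have
\[
\mathsf D_\pm\ge1+\sum_{n_i\text{ odd}}(n_i-1)+\sum_{n_i\text{ even}}n_i/2
\]
by \cite[Corollary 6.8]{BMOS}, and groups of order at most four have $\mathsf D_\pm\le3$. So only $C_2^3$, $C_2\oplus C_4$, and $C_6$ can have $\mathsf D_\pm=4$. By \cite[Theorem 4.5]{FGRZ}, the systems of the first two groups are distinct, and both contain $[3,6]$.

View $C_6$ as the subgroup of $C_2^2\oplus C_3$ with letters $u_0,u_1,v_1$. By Lemma~\ref{4.1}.2, it has no $5$-atoms, and all its $4$-atoms have odd part $u_1v_1$. An element with set of lengths $[3,6]$ would be a square and a product of three $4$-atoms, which is impossible.
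\end{proof}

\end{document}
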